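\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{propose}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\Db}{\mathbf{D}^b}
\newcommand{\E}{\mathsf{ECM}}
\newcommand{\EHM}{\mathsf{EHM}}
\newcommand{\NHM}{\mathsf{NHM}}
\newcommand{\tM}{{}^t\mathcal{M}_1}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\LAlb}{\mathrm{LAlb}}
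\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\gm}{\mathrm{gm}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\et}{\textrm{\'et}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Nori $1$-motives over a base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a variety over a subfield of $\C$, possibly singular, and let $\E(S)$ be the category of effective cohomological Nori motives over $S$ with integral coefficients. We study the thick abelian subcategory $\E_1(S)$ generated by the relative cohomology sheaves of degrees $0$ and $1$. Our main theorem identifies it with the category of constructible $1$-motives with torsion over $S$. The identification extends to all extension groups: Voevodsky's \'etale $1$-motives over $S$ are equivalent to the complexes of effective Nori motives with cohomology in $\E_1(S)$. When $S$ is a point, the abelian statement is the theorem of Ayoub and Barbieri-Viale in cohomological form. We deduce that the units, the Picard group and the Brauer group of a smooth variety are extension groups of effective Nori motives. Over a field, we also prove Deligne's conjecture on extensions of $1$-motives for a class of non-effective extensions.
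\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a subfield of $\C$ and let $\EHM$ be Nori's category of effective homological motives over $k$ (see \cite{HM}). Ayoub and Barbieri-Viale \cite[Theorem 6.1]{ABV} proved that the thick abelian subcategory generated by relative homology in degrees $0$ and $1$ is the category $\tM(k)$ of $1$-motives with torsion. Both categories have analogues over a $k$-scheme $S$. Constructible $1$-motives over $S$ were introduced by Pepin Lehalleur \cite{PL1,PL2} and, with integral coefficients, by Ruimy \cite{Ru}; we denote their category by $\tM(S)$. Nori motives over a base are constructed in \cite{Ar}, \cite{IM} and \cite{RT}. We use the universal construction of Ivorra and Morel \cite{IM}, applied to cohomological motives and ordinary sheaves. It gives an abelian category $\E(S)$ of effective cohomological Nori motives, which for $S=\Spec(k)$ is Nori's own (see Remark \ref{rem:nori}).

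Each $S$-scheme $X$ with a closed subset $Y$ has cohomology objects $\tH^i_S(X,Y)\in\E(S)$. Let $\E_1(S)$ be the thick abelian subcategory generated by those with $i\leq 1$.

Our main result is that
$$\tM(S)\simeq \E_1(S)$$
for every $k$-scheme $S$, and that this equivalence is induced by a fully faithful functor
$$\DM^1(S)\longrightarrow \Db(\E(S))$$
on the triangulated category of \'etale motives of relative curves (see Theorem \ref{main}). Thus the theorem of \cite{ABV} holds over an arbitrary base and for extension groups of all degrees. More generally, we compute the morphisms from a $1$-motive to any cohomological motive, and we characterize $\E_1(S)$ by the Hodge numbers of the stalks. For $S$ smooth we obtain
$$\Ext^n_{\E(S)}(\Z(-1),\Z)\simeq H^{n-1}_{\et}(S,\G_m)$$
for all $n$ (see Corollary \ref{cor:gm}).

The closest earlier result over a base concerns $0$-motives. Tubach \cite{Tu2} showed that relative Artin motives are the same in the theories of Voevodsky and Nori, and this was extended to integral coefficients in \cite{RT}. These papers use non-effective Nori motives, for which the six operations are available. For $1$-motives the non-effective statement would contain Deligne's conjecture \cite[2.4]{De}, which is open. In other directions, the results of \cite{ABV} have been complemented by Andr\'e \cite{An} for the tensor category generated by $1$-motives, and by Ivorra and Yamazaki \cite{IY} for Laumon $1$-motives over number fields.

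The argument of \cite{ABV} rests on an exact functor which extracts the $1$-motivic part of a motive. Over a base this functor is no longer exact (see Remark \ref{rem:notexact}), so we proceed by gluing, which requires two preliminary results. The first (see Theorem \ref{thm:gamma}) provides a functor from cohomological Voevodsky motives to $\Db(\E(S))$. The second (see Proposition \ref{key}) says that this functor respects direct images by open immersions. Both use Nori's method of projecting an affine space onto a hyperplane \cite{No}, which Tubach \cite{Tu1} adapted to non-effective Nori motives. The point is that the method can be carried out without duals and without inverting $\Z(-1)$.

We do not prove Deligne's conjecture in full, but we weaken the effectivity hypothesis under which it is proved in \cite[Theorem 8.9]{ABV}. It suffices that the extension come from a motive built out of effective motives and of their Cartier duals (see Theorem \ref{thm:deligne}). This covers all Tate twists of the relative homology of surfaces and of uniruled threefolds.

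\subsection*{\it Notation and Conventions}
A $k$-scheme is separated and of finite type, and $S^{\an}$ is the analytic space of $S$. Thick abelian subcategories are closed under subquotients and extensions; thick triangulated subcategories are closed under direct summands. Our triangulated categories come with their usual enhancements as stable $\infty$-categories, and $\RHom$ denotes the mapping spectrum. For an additive category $\mathcal{A}$, we obtain $\mathcal{A}\otimes\Q$ by tensoring the groups of morphisms with $\Q$. A mixed Hodge structure is \emph{of type $\leq n$} if its Hodge numbers $h^{p,q}$ vanish unless $0\leq p,q\leq n$. Numbered references to \cite{ABV} are to its arXiv version dated May 2012.

\section{Effective Nori motives over a base}

In this section we define the categories to be compared and record their formal properties.

\subsection{\'Etale motives}\label{etale}
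Let $\DM(S)$ be the category of geometric \'etale motives over $S$ with integral coefficients. We use the following facts, for which see \cite{Ay1}, \cite{Ay2}, \cite{CD} and \cite{RT}.
\begin{enumerate}
\item[(a)] These categories carry the six operations, with localization, proper base change and purity. The Betti realization $B:\DM(S)\to\Db(S^{\an},\Z)$ commutes with the operations. We write $H^i(P)$ for the cohomology sheaves of $B(P)$. They are locally constant, with finitely generated stalks, on the strata of a stratification defined over $k$.
\item[(b)] (Rigidity.) For $n\geq1$, the cone $P/n$ of multiplication by $n$ comes from a bounded complex of constructible \'etale sheaves of $\Z/n$-modules. The analytification of this complex is $B(P)/n$.
\item[(c)] (Continuity.) The functor $\DM$ turns the limits of schemes in Lemma \ref{cont} below into colimits of categories, compatibly with direct images.
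\item[(d)] The idempotent completion of $\DM(k)\otimes\Q$ is Voevodsky's category $\DM^{\gm}(k;\Q)$. It contains $\DM^{\gm}_{\eff}(k;\Q)$ as a full subcategory.
\end{enumerate}
We say that $P$ is \emph{in degrees $\leq m$} if $H^i(P)=0$ for $i>m$, and similarly for $\geq m$. We call $P$ \emph{good} if $H^i(P)=0$ for $i\neq0$.

Let $\DM^{\coh}(S)$ be the thick subcategory generated by the motives $f_!\Z$, for all $f:X\to S$. It is enough to take $f$ proper. Let $\DM^1(S)$ be the thick subcategory generated by the $f_!\Z$ for which the fibres of $f$ have dimension at most $1$. Both are stable under inverse images, and under $g_!$ for $g$ quasi-finite. The next lemma is standard (compare \cite[Proposition 1.12]{PL1}).

\begin{lemma}\label{coh}
For every $f:X\to S$, the motive $f_*\Z$ is obtained by extensions and shifts $[-1]$ from motives $g_*\Z(-r)[-r]$ with $g$ proper and $r\geq0$. Hence $\DM^{\coh}$ is stable under all direct images, and under $i^!$ for a closed immersion $i$.
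\end{lemma}

\begin{proof}
Resolution of singularities, the blow-up triangle and induction on $\dim X$ reduce the first claim to $X$ smooth. Choose a smooth compactification of $X$ over $S$ whose boundary is a simple normal crossing divisor $\bigcup D_\alpha$. By purity, $f_*\Z$ is a successive extension of the motives $g_*\Z(-r)[-r]$, where $g$ is the structure map of an intersection of $r$ distinct $D_\alpha$.

Since $\Z(-1)[-2]$ is the compactly supported motive of the affine line, it follows that $f_*\Z\in\DM^{\coh}(S)$. This gives stability under direct images. Finally $i^!$ is the fibre of $i^*\to i^*j_*j^*$, where $j$ is the complementary open immersion.
\end{proof}

\subsection{Constructible $1$-motives}\label{onemot}
Let $\tM(S)$ be the category of good objects of $\DM^1(S)$. Over a field, \cite[Theorem 2.1.2]{BK} (see also \cite{Ru}) gives an equivalence
\begin{equation}\label{tot}
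\Db(\tM(k))\simeq\DM^1(k),\qquad M\mapsto\Tot(M)(-1),
\end{equation}
where on the left $\tM(k)$ has its usual meaning. We normalize $\Tot$ so that lattices are in degree $0$. Then $B$ is $t$-exact and conservative on \eqref{tot}, so the two meanings of $\tM(k)$ agree. The torsion objects of $\tM(k)$ are the finite Galois modules. By rigidity, $P/n\in\DM^1(k)$ for every $P\in\DM(k)$.

In general, $\tM(S)$ consists of the objects of $\DM^1(S)$ whose fibres are $1$-motives with torsion. It is the heart of the motivic $t$-structure of \cite{PL2} and \cite{Ru}, whose existence we shall not use.

\subsection{The universal category}\label{univ}
Let $H$ be a homological functor from a small triangulated category $\cT$ to an abelian category. It extends to an exact functor on Freyd's abelian category ${\rm mod}(\cT)$ of finitely presented presheaves \cite[Chapter 5]{Ne}. Let $\cC(\cT,H)$ be the quotient of ${\rm mod}(\cT)$ by the kernel of this extension. Then $H$ factors as a homological functor $\cT\to\cC(\cT,H)$ followed by a faithful exact functor.

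Every object of ${\rm mod}(\cT)$ is the image of a morphism of $\cT$. Therefore a homological functor $H'$ on $\cT$ extends to an exact functor on $\cC(\cT,H)$ if and only if $H(u)=0$ implies $H'(u)=0$ for every morphism $u$. Natural transformations between such functors extend uniquely. This is the form of Nori's construction used in \cite{IM}.

\begin{defn}
We set $\E(S)=\cC(\DM^{\coh}(S),H^0)$. The universal homological functor is denoted $\tH^0$, we put $\tH^i(P)=\tH^0(P[i])$, and we again write $B$ for the faithful exact functor from $\E(S)$ to sheaves on $S^{\an}$.

For $f:X\to S$ and a closed subset $Y\subset X$ with open complement $u$, we set $\tH^i_S(X,Y)=\tH^i(f_*u_!\Z)$. The thick abelian subcategory generated by these objects for $i\leq1$ is denoted $\E_1(S)$. Its objects are the \emph{Nori $1$-motives} over $S$. We denote by
$$\nu:\tM(S)\to\E(S)$$
the restriction of $\tH^0$.
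\end{defn}

\subsection{\/}\label{functors}
By \ref{univ}, inverse images and the functors $g_!$, for $g$ quasi-finite, induce exact functors on $\E$ compatible with $B$. For an open immersion $j$ with closed complement $i$, we get adjoint pairs $(j_!,j^*)$ and $(i^*,i_*)$, with $j_!$ and $i_*$ fully faithful, and an exact sequence
$$0\to j_!j^*F\to F\to i_*i^*F\to0.$$
Since all these functors are exact, the same holds in the derived categories.

For $s\in S(\C)$, the vector space $H^0(P)_s\otimes\Q$ carries a mixed Hodge structure, given by the Hodge realization of $s^*P\in\DM(\C)$. By \ref{univ}, we obtain an exact functor $F\mapsto F_s$ from $\E(S)$ to polarizable rational mixed Hodge structures.

\begin{lemma}\label{hodge}
If $F\in\E_1(S)$, or if $F=\tH^0(N)$ with $N\in\DM^1(S)$, then $F_s$ is of type $\leq1$ for every $s\in S(\C)$.
\end{lemma}

\begin{proof}
Consider the motives $P$ such that $\tH^i(P)_s$ is of type $\leq i$ for all $i$. This class is stable under extensions and under $[-1]$. It contains $g_*\Z(-r)[-r]$ for $g$ proper, by proper base change and because the $m$-th cohomology of a complex variety is of type $\leq m$. By Lemma \ref{coh} it contains $f_*\Z$ for all $f$. It then contains $f_*u_!\Z$, the fibre of $f_*\Z\to(f|_Y)_*\Z$. This settles the first case. The second holds because the compactly supported cohomology of a curve is of type $\leq1$.
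\end{proof}

\begin{lemma}\label{cont}
Let $\mathcal{A}$ stand for one of $\DM^{\coh}$, $\DM^1$, $\E$, $\E_1$, $\Db(\E)$.
\begin{enumerate}
\item[(a)] If $k$ is a filtered union of subfields over which $S$ has compatible models $S_\lambda$, then $\mathcal{A}(S)$ is the $2$-colimit of the $\mathcal{A}(S_\lambda)$.
\item[(b)] Let $S\to T$ be a morphism of $k$-schemes, where $T$ is integral with function field $K$, and let a $k$-embedding $K\subset\C$ be given. Then $\mathcal{A}(S_K)$ is the $2$-colimit of the $\mathcal{A}(S\times_TT')$ over the dense open subsets $T'\subset T$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\DM^{\coh}$ and $\DM^1$ this follows from \ref{etale}(c), since the generators spread out. It then holds for Freyd's categories. To treat $\E$, we must show that if a morphism $u$ of motives satisfies $H^0(u)=0$ in the limit, it does so at a finite stage. In case (a) the analytic space does not change.

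In case (b), let $\cF$ be the image of $H^0(u)$. By rigidity, $\cF_s\otimes\Z_\ell$ is computed by the $\ell$-adic realization, for every prime $\ell$. So the set of $s$ with $\cF_s\neq0$ is stable under ${\rm Aut}(\C/k)$. As $\cF$ is locally constant along a stratification by irreducible $k$-schemes, this set is a union of strata. If it misses $S_K(\C)$, none of these strata dominates $T$, as required.

The cases of $\E_1$ and $\Db(\E)$ follow from that of $\E$.
\end{proof}

\subsection{\/}
By Lemma \ref{cont}(a), we may assume in the proofs of Sections \ref{sec:gamma}--\ref{sec:main} that $k$ is countable. The residue fields of $k$-schemes then embed in $\C$ over $k$, and we choose such embeddings without further comment.

\section{Nori's functor over a base}\label{sec:gamma}

Our goal here is to lift $\tH^0$ to a triangulated functor. It will follow from the next result, which is proved in \ref{proof-cover}.

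\begin{propose}\label{cover}
Let $P\in\DM^{\coh}(S)$ be in degrees $\leq0$. There are a good motive $E\in\DM^{\coh}(S)$ and a morphism $E\to P$ which is surjective on $H^0$.
\end{propose}

\subsection{\/}\label{twostep}
Call such a morphism a \emph{good cover}. We shall twice use the following remark. Let $E\to P$ be any morphism with $E$ good, let $Q$ be its cone, and let $E'\to Q$ be a good cover. Then $P\times_QE'$ is an extension of $E'$ by $E$, and the long exact sequences show that $P\times_QE'\to P$ is a good cover.

We start over a field, with a variant of Nori's cellular filtration (compare \cite{Ha} and \cite{CG}).

\begin{lemma}\label{skeleton}
Let $M\in\DM^{\gm}_{\eff}(k;\Q)$ and $a\in\Z$. There are a motive $M'\in\DM^{\gm}_{\eff}(k;\Z)$, whose integral Betti cohomology vanishes in degrees $>a$, and a morphism $M'\otimes\Q\to M$ whose cone has no Betti homology in degrees $\leq a$.
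\end{lemma}

\begin{proof}
We may replace $M$ by $M\oplus M[2r+1]$ with $r$ large. This motive has trivial class in $K_0$, so it lies in every dense triangulated subcategory, by Thomason's theorem \cite{Th}. We may therefore assume that $M$ comes from a bounded complex $X_\bullet$ of smooth schemes and integral finite correspondences.

For $X$ smooth, choose a torsor $\widetilde X\to X$ under a vector bundle with $\widetilde X$ affine (Jouanolou--Thomason). The terms of its \v Cech nerve are smooth and affine. On a smooth affine scheme $U$, the associated complex of presheaves with transfers is a resolution of $\Z_{tr}(X)(U)$. Indeed, as in \cite[Proposition 6.12]{MVW}, the augmented complex is the filtered union of the subcomplexes of cycles lying over a closed subset $W\subset U\times X$ finite over $U$. As $W$ is affine, $W\to X$ lifts to $\widetilde X$, and a lifting contracts the subcomplex.

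Thus, as a presheaf with transfers on smooth affine schemes, each $\Z_{tr}(X_i)$ has a resolution by representable presheaves. These are projective, so the bounded complex $\Z_{tr}(X_\bullet)$ has such a resolution too. We obtain a complex $A_\bullet$ of smooth affine $k$-schemes, empty in degrees $i\ll0$, and a morphism $A_\bullet\to X_\bullet$ inducing a quasi-isomorphism of Nisnevich sheaves with transfers.

The basic lemma of Beilinson and Nori (see \cite{No} and \cite[\S2.5]{HM}), applied repeatedly, gives the following. In an affine $k$-scheme $A$, every closed subset of dimension $\leq d$ lies in a closed subset $Y$ of dimension $\leq d$ such that $H_m(A,Y)=0$ for $m\leq d$. Set $Y_i=\emptyset$ for $i>a$. By descending induction choose closed subsets $Y_i\subset A_i$ such that
\begin{itemize}
\item $\dim Y_i\leq a-i$ and $H_m(A_i,Y_i)=0$ for $m\leq a-i$;
\item $Y_i$ contains the image of $Y_{i+1}$ under the support of the differential.
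\end{itemize}
Then $M'=\Z_{tr}(Y_\bullet)$ is a bounded subcomplex of $\Z_{tr}(A_\bullet)$. It is a geometric motive by resolution of singularities \cite[\S4.1]{V}. As $Y_i$ is affine, its integral cohomology vanishes in degrees $>a-i$, which gives the first property. The cone of $M'\to\Z_{tr}(A_\bullet)$ has terms $\Z_{tr}(A_i)/\Z_{tr}(Y_i)$, which gives the second.
\end{proof}

\begin{lemma}\label{cover-field}
\emph{Proposition \ref{cover}} holds for $S=\Spec(k)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{skeleton} to the dual of $P\otimes\Q$, with $a=-1$. Dualizing back and clearing denominators, we get a morphism $P\to P'$ in $\DM^{\coh}(k)$ with $P'$ in degrees $\leq-1$. Its fibre $E$ is in degrees $\leq0$, the map $H^0(E)\to H^0(P)$ is onto, and $H^i(E)$ is finite for $i<0$.

Suppose that $b<0$ is minimal with $H^b(E)\neq0$, and let $n$ kill this group. Using the $t$-structure of \eqref{tot}, form the morphism
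$$\tau^{\leq b}(E/n[-1])\to E.$$
Its source is concentrated in degree $b$, and it is bijective on $H^b$. The source is also killed by an integer, so a nonzero multiple of $E\to P$ factors through the cone. We replace $E$ by this cone and repeat. In the end $E$ is good, and the cone $Q$ of $E\to P$ is in degrees $\leq0$ with $H^0(Q)$ finite.

If $n$ kills $H^0(Q)$, then $Q/n[-1]\to Q$ is surjective on $H^0$. Its source is a complex of finite Galois modules. Each of its classes of degree $0$ is therefore given by a morphism from $\Z$ over a finite extension $l/k$, that is, by a morphism from the motive of $\Spec(l)$. A finite sum of these is a good cover of $Q$. We conclude by \ref{twostep}.
\end{proof}

To pass to a general base we need an observation of Nori \cite[\S1]{No}.

\begin{lemma}\label{nori}
Let $q:\Aff^1\times T\to T$ be the projection, let $W\subset\Aff^1\times T$ be closed, finite and surjective over $T$, and let $u$ be the inclusion of its complement. If $\cF$ is a sheaf on $(\Aff^1\times T)^{\an}$ which is locally constant off $W$, then $R^mq_*(u_!u^*\cF)=0$ for $m\neq1$. In particular $R^mq_*\cF=0$ for $m>1$.
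\end{lemma}

\begin{proof}
Locally on $T^{\an}$, there is a closed disc $D\subset\C$ such that $W^{\an}$ lies in the interior of $D\times T^{\an}$. As $\cF$ is locally constant outside $W$, restricting to $D\times T^{\an}$ does not change the direct images. By proper base change, their stalks are the cohomology groups of $D$ with values in a local system extended by zero across a nonempty finite set. Retracting $D$ onto a tree having this set as its vertices shows that only $H^1$ can be nonzero.
\end{proof}

\subsection{Proof of Proposition \ref{cover}}\label{proof-cover}
Using extensions by zero and direct sums, we may assume that $S$ is affine. Choose a closed immersion $i:S\to\Aff^n$. A good cover of $i_*P$ restricts to one of $P$, so we may take $S=\Aff^n$. We argue by induction on $n$, the case $n=0$ being Lemma \ref{cover-field}.

By Lemma \ref{cover-field} at the generic point and by Lemma \ref{cont}, there are a dense open immersion $j:U\to\Aff^n$ and a good cover $E\to j^*P$. Let $Q$ be the cone of $j_!E\to P$. It is in degrees $\leq0$. Choose a nonempty hypersurface $V$ outside which $H^0(Q)$ vanishes and all the $H^i(Q)$ are locally constant. Choose a linear projection $p:\Aff^n\to\Aff^{n-1}$ which is finite on $V$.

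By Lemma \ref{nori}, we have $R^mp_*H^i(Q)=0$ for $m>1$. Also $R^1p_*H^0(Q)=0$, because $H^0(Q)$ is supported on $V$. Hence $p_*Q$ is in degrees $\leq0$, and $H^0(p_*Q)\to p_*H^0(Q)$ is onto. The map $p^*p_*H^0(Q)\to H^0(Q)$ is onto as well, since $V$ is finite over $\Aff^{n-1}$.

By Lemma \ref{coh} and induction, there is a good cover $E'\to p_*Q$. Its adjoint $p^*E'\to Q$ is then a good cover, and \ref{twostep} applies. \hfill$\square$

\begin{thm}\label{thm:gamma}
There is an essentially unique exact functor of stable $\infty$-categories
$$\Gamma:\DM^{\coh}(S)\to\Db(\E(S))$$
which agrees with $\tH^0$ on good motives. It commutes with $B$, with inverse images (including those of \emph{Lemma \ref{cont}}), and with $g_!$ for $g$ quasi-finite. The $i$-th cohomology object of $\Gamma P$ is $\tH^i(P)$.
\end{thm}

\begin{proof}
If $P$ is in degrees $\leq m$, Proposition \ref{cover} gives a morphism $E[-m]\to P$, with $E$ good, whose cone is in degrees $\leq m-1$. By iteration, $P$ has a finite decreasing filtration whose $i$-th graded piece is $E^i[-i]$ with $E^i$ good. In particular, there is a triangle $P'\to P\to P''$ with $P'$ in degrees $\geq0$ and $P''$ in degrees $\leq-1$.

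This says that the motives in degrees $\leq0$ and those in degrees $\geq0$ form a bounded heart structure in the sense of Saunier. By his theorem (see \cite[\S1 and \S5]{SW}), a stable $\infty$-category with a bounded heart structure is the stable envelope of its heart. Here this means that, for every stable $\infty$-category $\cD$, restriction is an equivalence between exact functors $\DM^{\coh}(S)\to\cD$ and functors on good motives which preserve $0$ and cofibre sequences of good motives. The functor $\tH^0$ sends such a sequence to a short exact sequence, and this defines $\Gamma$.

The compatibilities follow from the same universal property, because they hold on good motives. Finally, the filtration above identifies both $H^i(\Gamma P)$ and $\tH^i(P)$ with the $i$-th cohomology of the complex $\tH^0(E^\bullet)$.
\end{proof}

\subsection{\/}
For $N\in\DM^1(S)$ and $P\in\DM^{\coh}(S)$, we denote by $C_S(N,P)$ the cone of
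$$\RHom(N,P)\to\RHom(\Gamma N,\Gamma P).$$
It is exact in both variables. We want to show that it vanishes.

\section{The case of a field}

In this section $S=\Spec(k)$. With rational coefficients, the following is a formal consequence of the results of \cite{ABV} on the Albanese functor.

\begin{propose}\label{field}
We have $C_k(N,P)=0$ for all $N\in\DM^1(k)$ and $P\in\DM^{\coh}(k)$. Every $F\in\E(k)$ whose Hodge structure is of type $\leq1$ lies in the essential image of $\nu$, and in $\E_1(k)$.
\end{propose}

\subsection{\/}\label{lalb}
Let $\DM^{\gm}_{\leq1}(k;\Q)\subset\DM^{\gm}_{\eff}(k;\Q)$ be the thick subcategory generated by the motives of curves. The inclusion has a left adjoint $\LAlb$, which commutes with the Hodge realization; see \cite[Proposition 8.8]{ABV} or \cite[Theorem 17.3.1]{BK}. The dual form of this result is as follows. The inclusion $\DM^1(k;\Q)\subset\DM^{\coh}(k;\Q)$ has a right adjoint $\omega^1$, and
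\begin{equation}\label{omega}
H^i(\omega^1P)\to H^i(P)
\end{equation}
is injective, with image the largest mixed Hodge substructure of type $\leq1$. Taking this substructure is an exact functor on polarizable mixed Hodge structures whose types $(p,q)$ satisfy $p,q\geq0$ \cite[Proposition 17.1.1]{BK}.

\begin{lemma}\label{rational}
We have $C_k(N,P)\otimes\Q=0$. An object of $\E(k)\otimes\Q$ of type $\leq1$ lies in the essential image of $\nu\otimes\Q$.
\end{lemma}

\begin{proof}
We tensor all categories with $\Q$; this commutes with forming bounded derived categories \cite[Appendix B]{BK}. Consider the homological functor which sends $P$ to the $1$-motive $H^0(\omega^1P)$. Since \eqref{omega} is injective, it kills every morphism killed by $H^0$. By \ref{univ} it induces an exact functor
$$\omega:\E(k)\otimes\Q\to\tM(k)\otimes\Q,$$
together with an isomorphism $\id\simeq\omega\nu$ and a transformation $\nu\omega\to\id$.

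The morphism $\nu\omega F\to F$ realizes to the inclusion of the largest substructure of type $\leq1$. This is true for $F=\tH^0(P)$, hence for all $F$ by exactness. The second claim follows. Moreover $\omega$ is right adjoint to $\nu$, since the triangle identities can be checked on realizations. Both functors being exact, they remain adjoint on derived categories, and $\Db(\nu)$ is fully faithful.

If $\omega^1P=0$, then $\omega\Gamma P=0$, so both $\RHom(N,P)$ and $\RHom(\Gamma N,\Gamma P)$ vanish. We may thus assume that $P=\omega^1P$, and then that $N$ and $P$ are $1$-motives. As $\Gamma$ sends a short exact sequence of $1$-motives to the corresponding triangle, the maps in question are the maps $\Ext^m(N,P)\to\Ext^m(\nu N,\nu P)$ induced by $\nu$. We have just seen that these are bijective.
\end{proof}

\begin{lemma}\label{torsion}
The functor $\nu$ is an equivalence on torsion objects, and $C_k(N,P)=0$ when $N$ and $P$ are torsion objects of $\tM(k)$.
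\end{lemma}

\begin{proof}
By rigidity and \ref{univ}, the group $B(F)\otimes\widehat\Z$ carries a continuous Galois action, functorially in $F\in\E(k)$. On torsion objects this gives a faithful exact retraction of $\nu$. So $\nu$ is fully faithful on finite Galois modules, and their image is stable under subquotients.

Let $F$ be killed by $n$, and embed it in some $\tH^0(P)$. Then $F$ lies in the image of $\tH^{-1}(P/n)$. This last object comes from a finite Galois module, hence so does $F$.

In each of $\tM(k)$ and $\E(k)$, a monomorphism $T\to F$ with $T$ torsion stays a monomorphism after composition with $F\to F/nF$, if $n$ kills the torsion of $B(F)$. By the usual criterion for a thick subcategory to embed fully on derived categories, the groups $\Ext^m$ between torsion objects can be computed among torsion objects. This proves the second claim.
\end{proof}

\subsection{Proof of Proposition \ref{field}}
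Write $C=C_k(N,P)$. By Lemma \ref{torsion} we have $C_k(N/n,P/n)=0$, so $n$ acts invertibly on $C/n$. The homotopy groups of $C/n$ are killed by $n^2$, whence $C/n=0$. The homotopy groups of $C$ are thus uniquely divisible. They are torsion by Lemma \ref{rational}, so $C=0$.

It follows that the essential image of $\DM^1(k)$ under $\Gamma$ is a triangulated subcategory. It contains all torsion objects of $\E(k)$. If $F$ is of type $\leq1$, Lemma \ref{rational} gives a morphism $\nu M\to F$ with torsion kernel and cokernel. So $F\simeq\Gamma N$ for some $N\in\DM^1(k)$, and $N$ is good because $\Gamma$ commutes with $B$.

Finally, $\E_1(k)$ contains the torsion objects, which are quotients of sums of objects $\tH^0(\Spec(l),\emptyset)$ with $l/k$ finite. It is therefore stable under isogenies. Up to isogeny, each weight graded piece of $N$ is a direct summand of the $\tH^0$ of a finite \'etale scheme or of the $\tH^1$ of a smooth curve. Hence $F\in\E_1(k)$. \hfill$\square$

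\begin{remark}\label{rem:nori}
Let $\cN$ be Nori's category attached to the diagram of pairs and to the representation $H^i(X,Y;\Z)$, so that $\cN\otimes\Q$ is opposite to $\EHM\otimes\Q$. The canonical faithful exact functor $\iota:\cN\to\E(k)$ is an equivalence. We will not use this, but we give the reason.

Nori's functor on Voevodsky motives \cite[\S8.3]{ABV} provides a faithful exact retraction of $\iota\otimes\Q$. So $\iota\otimes\Q$ is fully faithful, with image stable under subquotients. In the proof of Lemma \ref{skeleton}, let $Y_i'\subset Y_i$ be the closure of the image of $Y_{i+1}$. Then $H_a(M)$ is a quotient of $H_a(M')$, which embeds in $\bigoplus_iH_{a-i}(Y_i,Y_i')$. Hence $\iota\otimes\Q$ is an equivalence. The functor $\iota$ is also an equivalence on torsion objects, by Lemma \ref{torsion} and Nori's corresponding result for $\cN$ (see \cite{RT}). These two facts imply that every subobject of an object $\iota(G)$ comes from $\cN$. Applied to graphs, this gives fullness. Essential surjectivity follows because each $F$ embeds in some $\iota(G)\oplus F/nF$.
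\end{remark}

\begin{remark}\label{rem:notexact}
The proof of Lemma \ref{rational} breaks down over a curve. Take $k=\C$ and let $F$ be the symmetric square of the $\tH^1$ of a non-isotrivial family of elliptic curves. In $\E(S)\otimes\Q$, no nonzero subobject of $F$ has all its stalks of type $\leq1$. Yet $F$ has a quotient $i_*\Q(-1)$ at each point where the fibre has complex multiplication.
\end{remark}

\section{Direct images}

We do not have the six operations on $\Db(\E)$ at our disposal. The following statement is enough to replace them.

\begin{propose}\label{key}
Let $i:Z\to S$ be a closed immersion and let $P\in\DM^{\coh}(S)$ satisfy $i^!P=0$. Then $\RHom(i_*L,\Gamma P)=0$ for every $L\in\Db(\E(Z))$.
\end{propose}

The proof is given in \ref{proof-key}, after two lemmas. Let $\pi:\Aff^n\to\Spec(k)$ be the structure map. A morphism in $\Db(\E(\Aff^n))$ will be called a \emph{$\pi$-equivalence} if its Betti realization induces an isomorphism on hypercohomology.

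\begin{lemma}\label{square}
For every morphism $\alpha:L_1\to L_2$ in $\Db(\E(\Aff^n))$, there are a morphism $\beta:G_1\to G_2$ in $\Db(\E(k))$ and $\pi$-equivalences $\epsilon_m:\pi^*G_m\to L_m$, for $m=1,2$, such that $\alpha\circ\epsilon_1=\epsilon_2\circ\pi^*\beta$.
\end{lemma}

\begin{proof}
We argue by induction on $n$, the case $n=0$ being trivial. Put $X=\Aff^n$ and $T=\Aff^{n-1}$. For a nonempty hypersurface $V\subset X$, let $\cT_V\subset\DM^{\coh}(X)$ consist of the motives whose cohomology sheaves are locally constant off $V$, and set $\cC_V=\cC(\cT_V,H^0)$. Then $\E(X)$ is the filtered $2$-colimit of the $\cC_V$. We may thus assume that $\alpha$ comes from $\Db(\cC_V)$. Choose a linear projection $p:X\to T$ which is finite on $V$.

\smallskip\noindent\emph{Step 1: a direct image functor.}
Let $q$, $W$ and $u$ be as in Lemma \ref{nori}, over any base, and let $w$ be the inclusion of $W$. Localization gives a natural transformation of functors on cohomological motives
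$$\Pi^0_W:=q_*w_*w^*\longrightarrow\Pi^1_W:=q_*u_!u^*[1],$$
whose fibre is $q_*$. On complexes of sheaves which are locally constant off $W$, both functors are $t$-exact. For the first this holds because $W$ is finite over the base, and for the second it is Lemma \ref{nori}.

By \ref{univ}, we obtain a two-term complex $\Pi_W=[\Pi_W^0\to\Pi_W^1]$ of exact functors between the universal categories. Its Betti realization represents $Rq_*$. In particular, taking total complexes defines a triangulated functor
$$\Pi_V:\Db(\cC_V)\to\Db(\E(T)).$$

\smallskip\noindent\emph{Step 2: a counit.}
Let $e$ and $q$ be the first and second projections of $X\times_TX=\Aff^1\times X$ to $X$, and let $\Delta$ be the diagonal. Set $W=e^{-1}(V)$ and $W'=W\cup\Delta$. Both are finite and surjective over $X$ through $q$, and $e^*$ sends $\cT_V$ to motives whose cohomology is locally constant off $W$. We have morphisms of complexes of exact functors from $\cC_V$ to $\E(X)$:
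\begin{equation}\label{zigzag}
p^*\Pi_V\longrightarrow\Pi_We^*\longleftarrow\Pi_{W'}e^*\longrightarrow\Delta^*e^*=\id.
\end{equation}
The first is the base change morphism. The second is induced by the inclusion $W\subset W'$. The third is restriction from $W'$ to $\Delta$ in degree $0$, and is zero in degree $1$. Each component is defined on $\cT_V$, and so extends to $\cC_V$.

After realization, the middle arrow is the identity of $Rq_*e^*$. It is therefore a quasi-isomorphism, and \eqref{zigzag} defines a morphism
$$\epsilon:p^*\Pi_VL\to L$$
in $\Db(\E(X))$, natural in $L\in\Db(\cC_V)$. For $L$ in $\cC_V$, it realizes to the composite $p^*Rp_*\to Rq_*e^*\to\Delta^*e^*$, which is the counit of adjunction. By homotopy invariance, $Rp_*B(\epsilon)$ is invertible. By d\'evissage this holds for all complexes $L$, so $\epsilon$ is a $\pi$-equivalence.

\smallskip\noindent\emph{Step 3.}
Apply the induction hypothesis to $\Pi_V(\alpha)$, pull the resulting square back by $p$, and compose with $\epsilon$. Since $p^*$ does not change hypercohomology, this gives the required square.
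\end{proof}

\begin{lemma}\label{adjoint}
Let $\pi:X\to\Spec(k)$ be any $k$-scheme, let $P\in\DM^{\coh}(X)$ and let $G\in\Db(\E(k))$. The counit $\pi^*\pi_*P\to P$ induces an isomorphism
$$\RHom(G,\Gamma\pi_*P)\simeq\RHom(\pi^*G,\Gamma P).$$
\end{lemma}

\begin{proof}
The map is compatible with restriction to open subsets, and both sides have Mayer--Vietoris triangles. So we may assume that $X$ is affine. By the adjunction $(i^*,i_*)$ for a closed immersion, we may then take $X=\Aff^n$. The cone of $\pi^*\pi_*P\to P$ has no Betti hypercohomology. It thus suffices to prove the two claims below, in which we use the notation of Lemma \ref{square}. Note that a $\pi$-equivalence between two objects in the image of $\pi^*$ is invertible, because their cohomology sheaves are constant.

Firstly, if $B(L)$ has no hypercohomology, then every $\alpha:\pi^*G\to L$ is zero. Indeed, $\epsilon_1$ is invertible and $G_2=0$.

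Secondly, $\pi^*$ is fully faithful. Let $o$ be the origin. As $o^*\pi^*=\id$, it is enough to show that a morphism $\alpha:\pi^*G\to\pi^*G'$ with $o^*\alpha=0$ is zero. Here both $\epsilon_1$ and $\epsilon_2$ are invertible. Hence $\beta=o^*\pi^*\beta=0$, and then $\alpha=0$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}\label{proof-key}
Assume first that $Z$ is finite over $k$. We may take it reduced, hence \'etale. Let $U$ be its complement, and let $\pi$, $\pi_Z$ and $\pi_U$ be the structure maps. The diagonal is open and closed in $Z\times_kZ$, so $L$ is a direct summand of $\pi_Z^*G$ with $G=\pi_{Z*}L$. Now $\RHom(i_*\pi_Z^*G,\Gamma P)$ is the fibre of
$$\RHom(\pi^*G,\Gamma P)\to\RHom(\pi_U^*G,\Gamma P|_U).$$
By Lemma \ref{adjoint}, this fibre is $\RHom(G,\Gamma\pi_{Z*}i^!P)=0$.

In general we use noetherian induction on $Z$. Since $L$ can be shifted, it suffices to show that every morphism $\alpha:i_*L\to\Gamma P$ is zero. Choose an affine open subset $S_1\subset S$ meeting $Z$. By Noether normalization, there is a morphism $S_1\to\Aff^d$ which is finite and surjective on $Z\cap S_1$. On its generic fibre, $Z$ becomes finite and we still have $i^!P=0$. By the first part, applied over the function field of $\Aff^d$, the morphism $\alpha$ vanishes on this fibre. By Lemma \ref{cont}, it vanishes on the inverse image $S_2\subset S_1$ of a dense open subset of $\Aff^d$.

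The closed subset $Z'=Z\smallsetminus S_2$ is strictly smaller than $Z$. Let $i'$ be its inclusion in $S$. By \ref{functors}, $\alpha$ factors through a morphism $i'_*(L|_{Z'})\to\Gamma P$. As $i'^{\,!}P=0$, that morphism is zero by induction. \hfill$\square$

\section{Nori versus Voevodsky $1$-motives}\label{sec:main}

We can now prove the main result.

\begin{thm}\label{main}
Let $S$ be a $k$-scheme.
\begin{enumerate}
\item[(a)] For $N\in\DM^1(S)$ and $P\in\DM^{\coh}(S)$, the map
$$\Hom_{\DM(S)}(N,P)\to\Hom_{\Db(\E(S))}(\Gamma N,\Gamma P)$$
is bijective.
\item[(b)] An object $F\in\E(S)$ belongs to $\E_1(S)$ if and only if the mixed Hodge structure $F_s$ is of type $\leq1$ for every $s\in S(\C)$.
\item[(c)] The functor $\Gamma$ is an equivalence from $\DM^1(S)$ to the full subcategory of $\Db(\E(S))$ of complexes with cohomology in $\E_1(S)$. In particular,
$$\nu:\tM(S)\to\E_1(S)$$
is an equivalence of categories.
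\end{enumerate}
\end{thm}

\begin{proof}
We use noetherian induction, as Tubach \cite{Tu2} does for Artin motives. We may assume that $S$ is reduced and nonempty. Let $\eta$ be a generic point of $S$, let $j:U\to S$ be an integral open neighbourhood of $\eta$, and let $i:Z\to S$ be its complement.

\smallskip\noindent\emph{Step 1: proof of} (a).
By localization, the fibre of the restriction map
\begin{equation}\label{restrict}
C_S(N,P)\to C_U(j^*N,j^*P)
\end{equation}
is $C_S(i_*i^*N,P)$. Consider the triangle $i_*i^!P\to P\to j_*j^*P$, which lies in $\DM^{\coh}(S)$ by Lemma \ref{coh}. The spectrum $\RHom(i_*i^*N,j_*j^*P)$ vanishes by adjunction. Its counterpart in $\Db(\E(S))$ vanishes by Proposition \ref{key}. Since $i_*$ is fully faithful in both theories, we get
$$C_S(i_*i^*N,P)\simeq C_S(i_*i^*N,i_*i^!P)\simeq C_Z(i^*N,i^!P),$$
and this is zero by induction. So \eqref{restrict} is invertible for every $U$. Passing to the colimit over $U$, we obtain $C_S(N,P)\simeq C_\eta(N_\eta,P_\eta)$ by Lemma \ref{cont}. This vanishes by Proposition \ref{field}.

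\smallskip\noindent\emph{Step 2.}
By (a), the essential image $\mathcal{I}(S)$ of $\DM^1(S)$ is a triangulated subcategory of $\Db(\E(S))$. Let $F\in\E(S)$ have all its stalks of type $\leq1$. We claim that $F$ lies in $\mathcal{I}(S)$ and in $\E_1(S)$.

By Proposition \ref{field}, the claim holds for the restriction of $F$ to $\eta$. By Lemma \ref{cont} it holds for $j^*F$ if $U$ is small enough, and it holds for $i^*F$ by induction. As $F$ is an extension of $i_*i^*F$ by $j_!j^*F$, it remains to see that $j_!$ and $i_*$ preserve $\mathcal{I}$ and $\E_1$. For $\mathcal{I}$ this follows from Theorem \ref{thm:gamma}. For $\E_1$ it follows from exactness and from the relations
$$i_*\tH^m_Z(X,Y)=\tH^m_S(X,Y),\qquad j_!\tH^m_U(X,Y)\subset\tH^m_S(X,Y),$$
which hold for pairs over $Z$ and over $U$ respectively.

\smallskip\noindent\emph{Step 3.}
The claim and Lemma \ref{hodge} give (b). They also show that the objects of $\mathcal{I}(S)$ have cohomology in $\E_1(S)$ and that $\E_1(S)\subset\mathcal{I}(S)$. This proves the first assertion of (c). The second follows because $\Gamma N$ is concentrated in degree $0$ exactly when $N$ is good.
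\end{proof}

\begin{cor}\label{cor:gm}
For $N,N'\in\tM(S)$ and every $n\geq0$, we have
$$\Ext^n_{\E(S)}(\nu N,\nu N')\simeq\Hom_{\DM(S)}(N,N'[n]).$$
If $S$ is smooth, then $\Ext^n_{\E(S)}(\Z(-1),\Z)\simeq H^{n-1}_{\et}(S,\G_m)$. For $n=1,2,3$ this is the group of units, the Picard group and the cohomological Brauer group of $S$.
\end{cor}

\begin{proof}
The first formula is Theorem \ref{main}(a). For $N=\Z(-1)$ and $N'=\Z$, its right hand side is \'etale motivic cohomology of weight one. On a smooth scheme this is computed by $\G_m[-1]$ (see \cite[\S7.1]{CD} and \cite[Theorem 4.1]{MVW}).
\end{proof}

On a normal base, the locally constant objects have a classical description. (For their relation with Deligne $1$-motives over a regular base, see \cite{Ru}.)

\begin{cor}
Let $S$ be normal and connected, with function field $K$. The Nori $1$-motives over $S$ with locally constant realization form a category equivalent to that of the $1$-motives with torsion over $K$ whose $\ell$-adic Tate modules are unramified on $S$ for all $\ell$.
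\end{cor}

\begin{proof}
The functor sends $\nu N$ to the generic fibre of $N$, which is unramified by rigidity. Let $N,N'\in\tM(S)$ have locally constant realizations and let $j:U\to S$ be a dense open immersion. By normality, $\nu N'=\tH^0(j_*j^*N')$. As $j_*j^*N'$ is in degrees $\geq0$, Theorem \ref{main}(a) gives
$$\Hom(j^*N,j^*N')=\Hom(\nu N,\Gamma j_*j^*N')=\Hom(\nu N,\nu N').$$
Full faithfulness follows by continuity.

An unramified $1$-motive over $K$ spreads out to an object $N\in\tM(U)$ with locally constant realization, for some smooth $U$. This local system extends to $S^{\an}$, so $F=\tH^0(j_*N)$ has locally constant realization. We must check that $F\in\E_1(S)$.

For $N$ with locally constant realization on a smooth $U$, the property $\tH^0(j_*N)\in\E_1(S)$ is not affected by shrinking $U$ or by isogenies. It is stable under extensions, because $\tH^0j_*$ is left exact. By the weight filtration, we may thus assume that $N$ is, up to isogeny, a direct summand of $f_*\Z[m]$, with $m\leq1$ and $f:X\to U$ smooth of relative dimension $\leq1$. Then $\tH^0(j_*N)$ is, up to isogeny, a direct summand of $\tH^m_S(X,\emptyset)$.
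\end{proof}

\section{On Deligne's conjecture for some non-effective extensions}

In this last section we return to a field, to rational coefficients and to the homological conventions of \cite{ABV}.

\subsection{\/}
Let $\NHM^\Q$ be the category of all Nori motives over $k$, effective or not, and let $\tH_0:\DM^{\gm}(k;\Q)\to\NHM^\Q$ be the homology of Nori's functor. Deligne's conjecture, in the form considered in \cite[Remark 8.10]{ABV}, predicts that an object of $\NHM^\Q$ is a $1$-motive as soon as its Hodge types belong to
\begin{equation}\label{types}
\{(0,0),(-1,0),(0,-1),(-1,-1)\}.
\end{equation}
For a geometric motive $P$, let $P^*=P^\vee(1)$ be its Cartier dual. Let $\DM^{\pm}\subset\DM^{\gm}(k;\Q)$ be the thick subcategory generated by the effective motives together with their Cartier duals.

\begin{thm}\label{thm:deligne}
Let $M\in\NHM^\Q$ be a subquotient of $\tH_0(P)$ with $P\in\DM^{\pm}$. If the Hodge types of $M$ belong to \eqref{types}, then $M$ is a $1$-motive.
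\end{thm}

\begin{proof}
Put $\cD=\DM^{\gm}_{\leq1}(k;\Q)$, so that $\cD^*=\cD$. Let $\cN$ be the category of effective geometric motives killed by $\LAlb$. By \ref{lalb}, an effective motive lies in $\cN$ exactly when no simple constituent of its Hodge realization has all its types in \eqref{types}. In particular its homology then has weights $\leq-2$. The objects of $\cN^*$ have no such constituent either, since \eqref{types} is stable under Cartier duality.

We have $\Hom(\cN,\cD)=0$ by adjunction, and $\Hom(\cD,\cN^*)=0$ by duality. For $Q,Q'\in\cN$, the homology of the effective motive $Q\otimes Q'$ has weights $\leq-4$, so $Q\otimes Q'\in\cN$. Hence
$$\Hom(Q,Q'^*)=\Hom(Q\otimes Q',\Q(1))=0.$$
Consider the motives admitting a three-step increasing filtration whose graded pieces lie in $\cN$, $\cD$ and $\cN^*$, in this order. By these three vanishing statements, they form a triangulated subcategory. It contains the effective motives and their Cartier duals, so every object of $\DM^{\pm}$ is a direct summand of one of its objects.

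We may therefore assume that $P$ has such a filtration. Let $P_1\in\cD$ be the middle piece. The induced filtration of $M$ has zero outer graded pieces, as one sees on Hodge realizations. So $M$ is a subquotient of $\tH_0(P_1)$, which is a $1$-motive by \cite[Proposition 8.4]{ABV}.

By \cite[Proposition 7.1]{ABV}, every subobject of the mixed realization of a $1$-motive comes from a sub-$1$-motive. The mixed realization is faithful and exact on $\NHM^\Q$. Hence the subquotients of a $1$-motive in $\NHM^\Q$ are $1$-motives.
\end{proof}

\begin{cor}
Consider pairs $(X,Y)$ such that $\dim X\leq3$ and the three-dimensional geometric components of $X$ are uniruled. Let $M$ be a subquotient of a finite direct sum of motives $\tH_i(X,Y;\Q)(r)$, for such pairs and arbitrary $i,r\in\Z$. If the Hodge types of $M$ belong to \eqref{types}, then $M$ is a $1$-motive.
\end{cor}

\begin{proof}
Let $\Sigma$ be a smooth projective surface. For $r\geq0$ the motive ${\rm M}(\Sigma)(r)$ is effective. For $r<0$, Poincar\'e duality gives
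$${\rm M}(\Sigma)(r)\simeq\bigl({\rm M}(\Sigma)(-1-r)\bigr)^*[4].$$
So $\DM^{\pm}$ contains the thick subcategory $\mathcal{S}$ generated by all Tate twists of the motives of smooth projective surfaces.

By the blow-up and Gysin triangles, $\mathcal{S}$ contains the motives of all schemes of dimension $\leq2$, and the motive of a threefold is a birational invariant modulo $\mathcal{S}$. After a finite extension of $k$, a smooth projective uniruled threefold is dominated by a smooth projective threefold birational to some $\Sigma\times\mathbb{P}^1$. Its motive is a direct summand of the motive of the latter, and so lies in $\mathcal{S}$. Thus ${\rm M}(X,Y;\Q)(r)\in\mathcal{S}$, and Theorem \ref{thm:deligne} applies.
\end{proof}

\begin{remark}
The first case not covered by Theorem \ref{thm:deligne} is that of the subquotients of $\tH_3(X,Y;\Q)(-1)$ for a general threefold $X$. These include the biextensions attached to pairs of homologically trivial $1$-cycles. Deligne's conjecture remains open there, and so does the analogue of Theorem \ref{main} for non-effective Nori motives.
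\end{remark}

\begin{thebibliography}{MVW}

\bibitem[An]{An} Y. Andr\'e, \emph{A note on $1$-motives}, arXiv:1807.09121.

\bibitem[Ar]{Ar} D. Arapura, \emph{An abelian category of motivic sheaves}, Adv. Math. \textbf{233} (2013), 135--195.

\bibitem[Ay1]{Ay1} J. Ayoub, \emph{Note sur les op\'erations de Grothendieck et la r\'ealisation de Betti}, J. Inst. Math. Jussieu \textbf{9} (2010), 225--263.

\bibitem[Ay2]{Ay2} J. Ayoub, \emph{La r\'ealisation \'etale et les op\'erations de Grothendieck}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{47} (2014), 1--145.

\bibitem[ABV]{ABV} J. Ayoub and L. Barbieri-Viale, \emph{Nori $1$-motives}, Math. Ann. \textbf{361} (2015), 367--402; arXiv:1206.5923.

\bibitem[BK]{BK} L. Barbieri-Viale and B. Kahn, \emph{On the derived category of $1$-motives}, Ast\'erisque \textbf{381} (2016); arXiv:1009.1900. Numbering as cited in \cite{ABV}.

\bibitem[CG]{CG} U. Choudhury and M. Gallauer Alves de Souza, \emph{An isomorphism of motivic Galois groups}, Adv. Math. \textbf{313} (2017), 470--536.

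\bibitem[CD]{CD} D.-C. Cisinski and F. D\'eglise, \emph{\'Etale motives}, Compos. Math. \textbf{152} (2016), 556--666.

\bibitem[De]{De} P. Deligne, \emph{Le groupe fondamental de la droite projective moins trois points}, in Galois groups over $\Q$, MSRI Publ. \textbf{16}, Springer, 1989, 79--297.

\bibitem[Ha]{Ha} D. Harrer, \emph{Comparison of the categories of motives defined by Voevodsky and Nori}, arXiv:1609.05516.

\bibitem[HM]{HM} A. Huber and S. M\"uller-Stach, \emph{Periods and Nori motives}, Springer, 2017.

\bibitem[IM]{IM} F. Ivorra and S. Morel, \emph{The four operations on perverse motives}, J. Eur. Math. Soc. \textbf{26} (2024).

\bibitem[IY]{IY} F. Ivorra and T. Yamazaki, \emph{Nori motives of curves with modulus and Laumon $1$-motives}, arXiv:1609.08279.

\bibitem[MVW]{MVW} C. Mazza, V. Voevodsky and C. Weibel, \emph{Lecture notes on motivic cohomology}, Clay Math. Monogr. \textbf{2}, Amer. Math. Soc., 2006.

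\bibitem[Ne]{Ne} A. Neeman, \emph{Triangulated categories}, Ann. of Math. Stud. \textbf{148}, Princeton Univ. Press, 2001.

\bibitem[No]{No} M. V. Nori, \emph{Constructible sheaves}, in Algebra, arithmetic and geometry (Mumbai, 2000), Tata Inst. Fund. Res., 2002, 471--491.

\bibitem[PL1]{PL1} S. Pepin Lehalleur, \emph{Triangulated categories of relative $1$-motives}, Adv. Math. \textbf{347} (2019); arXiv:1512.00266.

\bibitem[PL2]{PL2} S. Pepin Lehalleur, \emph{Constructible $1$-motives and exactness of realisation functors}, Doc. Math. \textbf{24} (2019); arXiv:1712.01180.

\bibitem[Ru]{Ru} R. Ruimy, \emph{Deligne $1$-motives with torsion and \'etale motives}, arXiv:2506.10637.

\bibitem[RT]{RT} R. Ruimy and S. Tubach, \emph{Nori motives (and mixed Hodge modules) with integral coefficients}, arXiv:2407.01462.

\bibitem[SW]{SW} V. Saunier and C. Winges, \emph{On exact categories and their stable envelopes}, arXiv:2502.03408.

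\bibitem[Th]{Th} R. W. Thomason, \emph{The classification of triangulated subcategories}, Compos. Math. \textbf{105} (1997), 1--27.

\bibitem[Tu1]{Tu1} S. Tubach, \emph{On the Nori and Hodge realisations of Voevodsky motives}, preprint, 2023.

\bibitem[Tu2]{Tu2} S. Tubach, \emph{Artin motives in relative Nori and Voevodsky motives}, arXiv:2409.12841.

\bibitem[V]{V} V. Voevodsky, \emph{Triangulated categories of motives over a field}, in Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. \textbf{143}, Princeton Univ. Press, 2000, 188--238.

\end{thebibliography}

\end{document}
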